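\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{examp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}
\newenvironment{pf}{\noindent{\it Proof:}\quad}{\hfill$\square$\par\vskip 12pt}

\newcommand{\co}{\colon\thinspace}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Adm}{\operatorname{Adm}}

\begin{document}

\title{Strict Tensor Products of $N_\infty$-Operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we compute strict Boardman--Vogt tensor products of
$N_\infty$-operads for a finite group $G$. We first prove the
conjecture of Blumberg and Hill in its point-set form: the tensor
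product of two cofibrant $N_\infty$-operads is an $N_\infty$-operad,
and it realizes the join of their indexing systems. Secondly, we
treat tensor products indexed by an arbitrary nonempty finite $G$-set.
Thirdly, we determine when one cofibrant factor is enough. For a
cofibrant $N_\infty$-operad $P$, the conclusion of the conjecture
holds for $P\otimes Q$ and every reduced $N_\infty$-operad $Q$ if and
only if the transfer system of $P$ is disklike. The proofs rest on a
description of tensor products of free operads by allowable
arrangements of boxes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The tensor product of operads was introduced by Boardman and Vogt
\cite{BV} more than 50 years ago to describe spaces with two
interchanging algebraic structures. It is defined by generators and
relations, and its homotopy type is hard to control. For instance, it
does not preserve weak equivalences. Dunn \cite{Dunn} computed the
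tensor powers of the little intervals operad, and Barata and Moerdijk
\cite{BM} gave a short proof of additivity for little cubes.
Fiedorowicz and Vogt \cite{FV} proved that the tensor product of a
cofibrant $E_k$-operad and a cofibrant $E_l$-operad is an
$E_{k+l}$-operad. Lurie \cite{Lurie} proved additivity for a tensor
product of $\infty$-operads.

In the presence of a finite group $G$ there are several kinds of
homotopy commutative multiplication, distinguished by the transfers or
norms they carry. Blumberg and Hill \cite{BH} introduced
$N_\infty$-operads to encode them. To an $N_\infty$-operad $P$ they
attached its {\it indexing system} $\Adm(P)$, which consists of the
finite $H$-sets, $H\leq G$, over which $P$ can multiply equivariantly.
By their work and that of Bonventre--Pereira \cite{BP},
Guti\'errez--White \cite{GW}, and Rubin \cite{Rubin1}, the homotopy
category of $N_\infty$-operads is equivalent to the lattice of
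indexing systems. Cartesian products realize meets. Conjecture 6.27 of
\cite{BH} predicts that for cofibrant $N_\infty$-operads $P$ and $Q$
the tensor product $P\otimes Q$ is an $N_\infty$-operad, and that
\begin{equation}\label{join}
\Adm(P\otimes Q)=\Adm(P)\vee\Adm(Q).
\end{equation}

Three earlier results come close to this statement. Rubin
\cite{Rubin2} proved the analogue of (\ref{join}) for retracts of free
operads in $G$-sets. He pointed out that this does not settle the
topological conjecture, which also requires the nonempty fixed point
spaces to be contractible. Szczesny \cite{Szczesny} proved additivity
for equivariant little disk operads. Stewart \cite{Stewart} proved the
conjecture for the $\infty$-categorical tensor product of
$G$-$\infty$-operads, and extended it there to unital weak
$N_\infty$-operads. That tensor product is defined by a homotopy
coherent universal property. The strict one is a quotient, and fixed
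points need not commute with quotients. As far as we know, the
conjecture for the strict tensor product has remained open.

In this article we prove it (Corollary \ref{BHconjecture}), by an
argument which uses no $\infty$-categories. We then go beyond it in
two directions.

The first is to let $G$ permute the factors. We show in Theorem
\ref{main} that a tensor product of cofibrant $N_\infty$-operads
indexed by a nonempty finite $G$-set is an $N_\infty$-operad, and we
compute its indexing system. For example, the $G$-fold tensor power of
an ordinary cofibrant $E_\infty$-operad has all norms.

The second is to remove the cofibrancy hypothesis from one factor.
This question has no counterpart for $\infty$-operads. Call $P$ {\it
disklike} if each of its transfers is a restriction of a transfer to
the whole group $G$. If $P$ is a cofibrant disklike $N_\infty$-operad,
Theorem \ref{formula} computes the fixed point spaces of $P\otimes Q$
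for {\it every} reduced topological $G$-operad $Q$. There is also a
negative result: if $P$ is not disklike, then (\ref{join}) fails for
an explicit reduced $N_\infty$-operad $Q$ (Theorem \ref{counter}).
Theorem \ref{characterization} combines the two.

Our method comes from the work of Fiore, Paoli, and Pronk \cite{FPP}
on double categories. They needed to know the effect of a nerve
functor on certain colimits subject to the interchange law. Building
on \cite{DP}, they represented squares by {\it allowable} subdivisions
of a rectangle, showed that {\it any} full length cut splits an
allowable subdivision into allowable ones, and computed their colimits
by induction on cuts. We follow the same plan with fixed points in
place of the nerve. Lemmas \ref{anycut} and \ref{anycutterms} are our
versions of their result on cuts. Related descriptions are known for
operads. Dunn used decomposable configurations of cubes, and Bremner
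and Dotsenko \cite{BD} described tensor products of free operads
without constants by subdivisions of a cube. From \cite{FV} we take
the ideas of recovering an operation from its unary restrictions and
of covering a tensor product by contractible pieces.

The additional ingredient is the graph which records the pairs of
boxes that are separated in a given direction. Theorem
\ref{separation} shows that the space of invariant arrangements whose
graph contains a prescribed graph is empty or contractible. This
reduces the conjecture to a statement about finite posets. Theorem
\ref{wordproblem} expresses the tensor product of a free reduced
operad with an arbitrary reduced operad in terms of the same graphs,
and may be useful elsewhere.

Section \ref{sec:operads} recalls equivariant operads, tensor
products, and cofibrancy. Allowable arrangements are introduced in
Section \ref{sec:free}, and the spaces attached to graphs are studied
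in Section \ref{sec:graphs}. Section \ref{sec:cofibrant} contains the
proof of the conjecture and of its indexed form. Section
\ref{sec:onesided} treats tensor products with one cofibrant factor.
Two computations with free operads are postponed to the Appendix,
Section \ref{sec:appendix}.

\section{Equivariant Operads and Their Tensor Products}
\label{sec:operads}

We begin by fixing terminology. Throughout, $G$ is a finite group.
Spaces are compactly generated and weak Hausdorff, and {\it
contractible} means weakly equivalent to a point. Operads are
symmetric, have one color, and are topological unless we call them
simplicial or discrete. We index them by finite sets, so $P(I)$ is the
space of operations with set of inputs $I$. Composites are written
$p(z^1,\dots,z^m)$ or $p(z^s)_{s\in S}$.

An operad is {\it reduced} if $P(\emptyset)$ is a single point $0$. In
that case, inserting $0$ in all inputs of $p\in P(I)$ except $i$ gives
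the {\it unary restriction} $p_i\in P(1)$. We write $P\mapsto\bar P$
for the left adjoint to the inclusion of reduced operads in all
operads. If a group $H$ acts on a set, $H_s$ is the stabilizer of an
element $s$.

A {\it $G$-operad} is an operad with an action of $G$ by
automorphisms. If $H\leq G$ and $I$ is a finite $H$-set, then $H$ acts
on $P(I)$ through $G$ and through $I$ simultaneously. The notation
$P(I)^H$ always refers to this action. These spaces are the fixed
points of the {\it graph subgroups} of $G\times\Sigma_n$, that is, of
the subgroups which meet $\Sigma_n$ trivially.

\begin{defn}
A map of topological or simplicial $G$-operads is a {\it weak
equivalence} if it induces weak equivalences on all the spaces
$P(I)^H$. A finite $H$-set $I$ is {\it admissible} for $P$ if
$P(I)^H\neq\emptyset$, and $\Adm(P)$ is the class of admissible sets.
We call $P$ a {\it weak $N_\infty$-operad} if the symmetric groups act
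freely, $P(\emptyset)^G\neq\emptyset$, and each $P(I)^H$ is empty or
contractible. It is an {\it $N_\infty$-operad} if moreover all finite
sets with trivial action are admissible.
\end{defn}

Our weak $N_\infty$-operads correspond to the unital ones of
\cite{Stewart}. We identify a partition with its set of blocks, which
are nonempty. A partition of an $H$-set is {\it admissible} if it is
$H$-invariant and is admissible as an $H$-set.

\begin{lem}\label{closure}
If $P(\emptyset)^G\neq\emptyset$, then $\Adm(P)$ has the following
properties.
\begin{enumerate}
\item It is closed under isomorphism, conjugation, and restriction to
subgroups.
\item It is closed under passage to invariant subsets.
\item If $I\to S$ is an $H$-map, $S$ is admissible, and the fiber over
each $s\in S$ is an admissible $H_s$-set, then $I$ is admissible.
\end{enumerate}
Hence finite products of admissible sets are admissible, and every
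nonempty finite $H$-set has a finest admissible partition.
\end{lem}
\begin{pf}
Part (i) is clear. For (ii), insert a $G$-fixed constant in the
unwanted inputs. For (iii), choose a fixed operation on one fiber over
each orbit of $S$, translate it to the other fibers, and substitute
these operations in a point of $P(S)^H$. The statement on products
follows from (i) and (iii). Finally, the partition with one block is
admissible, and the common refinement of two partitions embeds in
their product.
\end{pf}

An {\it indexing system} is a class of finite $H$-sets, for all
$H\leq G$, which satisfies (i)--(iii) and contains the sets with
trivial action. For $K\leq H$ we write $K\to H$, and speak of a {\it
transfer}, if $H/K$ belongs to it. This relation is transitive, and
$K\to H$ implies $K\cap L\to L$ for $L\leq H$. The transfers of the
join of two indexing systems are the finite composites of transfers
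taken from either one, by Proposition 3.1 of \cite{Rubin2}.

\begin{defn}
Operations $p\in R(S)$ and $q\in R(S')$ {\it interchange} if
$p(q,\dots,q)=q(p,\dots,p)$ in $R(S\times S')$. The {\it tensor
product} $\bigotimes_{j\in J}P_j$ of a nonempty finite family of
operads is the universal operad with maps from the $P_j$ such that
operations coming from different factors interchange.

If $J$ is a $G$-set, the family is {\it equivariant} when it is
equipped with isomorphisms $g\co P_j\to P_{gj}$ compatible with the
multiplication and unit of $G$. Then $P_j$ is a $G_j$-operad and the
tensor product is a $G$-operad.
\end{defn}

An equivariant family amounts to a $G_j$-operad for one $j$ in each
orbit. A {\it homotopy} of maps of $G$-operads $P\to P'$ is a map of
$G$-operads $P\to (P')^{[0,1]}$, where paths are composed pointwise.

\begin{lem}\label{tensorfacts}
\begin{enumerate}
\item If $|J|\geq2$ and each $P_j(\emptyset)$ is nonempty, then
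$\bigotimes P_j$ is reduced and isomorphic to $\bigotimes\bar P_j$.
\item Tensor products commute with geometric realization of simplicial
objects in topological operads.
\item Tensor products of equivariant families preserve homotopy
equivalences.
\end{enumerate}
\end{lem}
\begin{pf}
Part (i) is the argument of Lemma 2.23 of \cite{BV}. Interchange
identifies any two constants from different factors, so all constants
of the factors have the same image $0$. Every operation of every
factor sends $(0,\dots,0)$ to $0$, so there is no other constant.

For (ii), the tensor product is a reflexive coequalizer of free
operads on collections built from the factors by finite products and
colimits. Free operads are built in the same way, and reflexive
coequalizers of operads are formed aritywise. Realization preserves
finite products and colimits.

For (iii), homotopies $P_j\to(P_j')^{[0,1]}$ give maps to
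$(\bigotimes P'_j)^{[0,1]}$ whose images interchange, and hence a
homotopy on the tensor product.
\end{pf}

We turn to cofibrancy. Let $F$ be the free operad functor. A {\it
cell} is a map
$$F(O\times\partial\Delta^k)\longrightarrow F(O\times\Delta^k),$$
where $O$ is the quotient of $G\times\Sigma_n$ by a graph subgroup,
placed in arity $n$.

\begin{thm}[Theorem I of \cite{BP}]\label{model}
Simplicial $G$-operads form a model category in which a map is a weak
equivalence or fibration if and only if it is one on the fixed points
of every graph subgroup.
\end{thm}

The cells generate the cofibrations. The topological analogue is in
\cite{GW}. A {\it cell complex} is obtained from the initial operad by
a transfinite composition of pushouts of cells. A {\it reduced cell
complex} is obtained in the same way inside the category of reduced
$G$-operads, from the reductions of the cells. Both conventions are in
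use, and we allow both.

\begin{defn}
A $G$-operad is {\it cofibrant} if it is a retract of a cell complex
or of a reduced cell complex.
\end{defn}

A discrete operad is {\it free reduced} if it is freely generated,
among reduced operads, by a set of operations of positive arities.

\begin{prop}\label{models}
Let $P$ be a cofibrant weak $N_\infty$-operad. There are a simplicial
$G$-operad $P'$ and a homotopy equivalence $|P'|\to P$ such that
$P'\to\bar P'$ is a weak equivalence and $\bar P'$ is free reduced in
each simplicial degree.
\end{prop}
\begin{pf}
The small object argument gives a weak equivalence from a simplicial
cell complex $P'$ to the singular complex of $P$. If $P$ is a retract
of a reduced cell complex, we carry out this step and the next among
reduced operads.

Let $f\co A\to B$ be a weak equivalence of cofibrant operads. The
projection $A\times_BB^{[0,1]}\to B$ is an acyclic Serre fibration on
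the fixed points of graph subgroups, so it has a section. Thus $f$ has
a right homotopy inverse. That inverse is a weak equivalence, so it
has a right homotopy inverse too, and $f$ is a homotopy equivalence.
This applies to $|P'|\to P$.

In each simplicial degree, attaching a cell adjoins free generators,
because $\Sigma_n$ acts freely on $O$. So $\bar P'$ is degreewise free
reduced. In the reduced case $P'=\bar P'$. In the other case
$P'\to\bar P'$ is a weak equivalence by Proposition \ref{reduction}.
\end{pf}

\section{Free Operads and Allowable Arrangements}\label{sec:free}

In this section all operads are discrete and no group acts. Let $J$ be
a nonempty finite set. For $j\in J$ let $P_j$ be the free reduced
operad on a set $X_j$, and put $R=\bigotimes P_j$. We describe the
operations of $R$ as arrangements of boxes.

\begin{defn}
A {\it letter} of a generator $x$ of arity $m$ is a pair $(x,s)$ with
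$1\leq s\leq m$. Let $M_j$ be the free monoid on the letters of the
generators in $X_j$. Two words $w,w'\in M_j$ are {\it separated},
written $w\perp w'$, if
$$w=a\,(x,s)\,e,\qquad w'=a\,(x,s')\,e',\qquad s\neq s',$$
for a generator $x$ and words $a,e,e'$.
\end{defn}

One may picture $(x,s)$ as the $s$-th of $m$ equal parts of an
interval, a word as an iterated subinterval, and an element of
$M=\prod_jM_j$ as a box in a cube. The relation $\perp$ is symmetric
and irreflexive, and
\begin{equation}\label{perp}
aw\perp aw'\iff w\perp w',\qquad\quad
w\perp w'\implies we\perp w'e'.
\end{equation}

A {\it graph} on a finite set $I$ is a symmetric irreflexive relation.
Two subsets of $I$ are {\it separated} in a graph if each element of
one is adjacent to each element of the other. For $u\in M_j^I$, let
$\Gamma(u)$ be the graph in which $i$ and $k$ are adjacent when
$u_i\perp u_k$. We call $u$ {\it cuttable} if $I\neq\emptyset$ and all
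the $u_i$ begin with letters of one generator. Separated words are
nonempty and begin with letters of the same generator. Therefore
\begin{equation}\label{connected}
\text{if $|I|\geq2$ and $\Gamma(u)$ is connected, then $u$ is cuttable.}
\end{equation}

\begin{defn}
A family $(\Gamma_j)_{j\in J}$ of graphs on $I$ is {\it allowable} if
every subset of $I$ with at least two elements is the union of two
nonempty sets which are separated in some $\Gamma_j$. An {\it
arrangement} is an element $u=(u_{j,i})$ of $M^I=\prod_jM_j^I$. It is
{\it allowable} if the family $\Gamma(u)=(\Gamma(u_j))_j$ is
allowable.
\end{defn}

The sets $M^I$ form a reduced operad, in which the composite
$u(v^i)_{i\in I}$ is the family of products $u_iv^i_k$. Sending $x$ to
$((x,1),\dots,(x,m))$ defines a map from $P_j$ to this operad. The
images interchange, since the factors of $M$ commute. We obtain an
operad map
$$\rho\co R(I)\longrightarrow M^I.$$
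The next lemma says that any full length cut of $\rho(z)$ can be taken
as the last step in composing $z$. It is modelled on Proposition 3.7
of \cite{FPP}.

\begin{lem}\label{anycut}
Let $z\in R(I)$ and let $x\in X_j$ have arity $m$. Suppose each word
$\rho(z)_{j,i}$ begins with a letter of $x$, and let $I_s$ be the set
of $i$ for which this letter is $(x,s)$. Then $z=x(z^1,\dots,z^m)$ for
some $z^s\in R(I_s)$.
\end{lem}
\begin{pf}
Every operation of $R$ is obtained from $0$ and identity operations by
repeatedly applying generators. We use induction on such an
expression. If $I=\emptyset$, then $z=0=x(0,\dots,0)$. Otherwise $z$
is not an identity, so $z=y(v^1,\dots,v^n)$ for a generator $y$. If
$y\in X_j$, then $y=x$ and we are done. If not, the $j$-th words of
each $v^t$ are among those of $z$. By induction
$v^t=x(e^{1t},\dots,e^{mt})$, and interchange gives
$$z=x\big(y(e^{11},\dots,e^{1n}),\dots,y(e^{m1},\dots,e^{mn})\big).$$
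\end{pf}

\begin{thm}\label{arrangements}
The map $\rho$ is a bijection from $R(I)$ to the set of allowable
arrangements in $M^I$.
\end{thm}
\begin{pf}
We may assume $I\neq\emptyset$. Suppose $\rho(z)=\rho(v)$. If both $z$
and $v$ are identities, they are equal. Otherwise, say,
$z=x(z^1,\dots,z^m)$. Lemma \ref{anycut} gives $v=x(v^1,\dots,v^m)$,
and deleting first letters shows $\rho(z^s)=\rho(v^s)$. Induction on
the total length of the words gives $z=v$.

Next we check that $\rho(z)$ is allowable, by induction on an
expression for $z$. Let $z=x(z^1,\dots,z^m)$ with $x\in X_j$ and
$z^s\in R(I_s)$, and let $B\subseteq I$ have at least two elements. If
$B$ lies in one $I_s$, use (\ref{perp}) and the induction hypothesis.
Otherwise choose an $I_s$ which meets $B$. Then $B\cap I_s$ and
$B\setminus I_s$ are nonempty and separated in the $j$-th graph.

Finally, let $u$ be allowable. If $|I|=1$ and all words are empty,
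then $u$ is the image of the identity. Otherwise some $u_j$ is
cuttable. This is clear for $|I|=1$, and follows from
(\ref{connected}) for $|I|\geq2$. Deleting the first letters of $u_j$
writes $u=\rho(x)(u^1,\dots,u^m)$. The $u^s$ are allowable by
(\ref{perp}) and have smaller total length. By induction they lie in
the image of $\rho$, and so does $u$.
\end{pf}

\begin{rmk}\label{natural}
The theorem identifies $P_j(1)$ with $M_j$ and $R(1)$ with
$\prod_jP_j(1)$. It identifies $\rho(z)$ with the family of unary
restrictions of $z$. For a single factor it says that $P_j(I)$ is the
set of families of pairwise separated words. In particular,
$w\perp w'$ if and only if $w$ and $w'$ are the two unary restrictions
of a binary operation. Hence {\it every} map of free reduced operads
preserves $\perp$, and $\rho$ is natural for all such maps, whether or
not they respect generators. Also, the boxes of an allowable
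arrangement are distinct, so the symmetric groups act freely on $R$.
\end{rmk}

For the rest of this section we take a single free reduced operad $P$,
with $M=P(1)$. If a partition $\beta$ refines $\beta'$ and
$b'\in\beta'$, we write $\beta|b'$ for the set of blocks of $\beta$
contained in $b'$.

\begin{defn}
A {\it factorization} of $u\in M^I$ is a triple $(\beta,p,w)$, where
$\beta$ is a partition of $I$ with at least two blocks,
$p\in P(\beta)$, $w\in M^I$, and $u_i=p_bw_i$ for $i\in b\in\beta$. A
{\it morphism} $(\beta,p,w)\to(\beta',p',w')$ exists only if $\beta$
refines $\beta'$. It is then a family of operations
$c^{b'}\in P(\beta|b')$ such that
$$p=p'(c^{b'})_{b'\in\beta'}\qquad\text{and}\qquad
w'_i=c^{b'}_bw_i\quad\text{for } i\in b\subseteq b'.$$
Morphisms are composed using the composition of $P$.
\end{defn}

\begin{lem}\label{terminal}
If $|I|\geq2$ and $\Gamma(u)$ is connected, then the category of
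factorizations of $u$ has exactly one terminal object.
\end{lem}
\begin{pf}
Let $a$ be the longest common prefix of the $u_i$. Removing $a$ does
not change the graph. So by (\ref{connected}) we have
$u_i=a\,(x,s_i)\,w'_i$ for a single generator $x$, and the $s_i$ are
not all equal. Let $\beta'$ be the partition of $I$ by the value of
$s_i$. The words $a\,(x,s)$ which occur are pairwise separated and
define $p'\in P(\beta')$. This gives a factorization
$(\beta',p',w')$.

Let $(\beta,p,w)$ be any factorization, and let $i\in b\in\beta$.
Choose $k$ in another block $d$. Since $p_b\perp p_d$, the word $p_b$
is longer than every common prefix of $u_i$ and $u_k$, and so longer
than $a$. Thus $p_b=a\,(x,s_i)\,c_b$ for a unique word $c_b$. It
follows that $\beta$ refines $\beta'$. By (\ref{perp}), the words
$c_b$ with $b$ in a given block of $\beta'$ are pairwise separated.
They define a morphism to $(\beta',p',w')$, which is unique by
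cancellation in $M$. Finally, $M$ has no invertible element other than
$1$, so the only isomorphisms of factorizations are identities.
\end{pf}

\section{Separation Spaces of Graphs}\label{sec:graphs}

We now bring in the group and the simplicial direction. In this
section $P$ is a simplicial weak $N_\infty$-operad which is free
reduced in each degree, $H$ is a subgroup of $G$, and $I$ is a finite
$H$-set. We use the standard fact that a degreewise weak equivalence
of bisimplicial sets induces a weak equivalence of diagonals; see
Chapter IV of \cite{GJ}.

\begin{defn}
The {\it separation space} of a graph $\Gamma$ on $I$ is
$$P(\Gamma)=\{u\in P(1)^I\mid\Gamma\subseteq\Gamma(u)\}.$$
For a partition $\pi$ of $I$, let $\Gamma_\pi$ be the graph in which
two elements are adjacent when they lie in different blocks.
\end{defn}

By Remark \ref{natural}, a simplicial operator can only add edges to
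$\Gamma(u)$. So $P(\Gamma)$ is a simplicial subset of $P(1)^I$, and it
is stable under $H$ when $\Gamma$ is $H$-invariant. For the complete
graph it is $P(I)$.

\begin{lem}\label{realizable}
Let $\Gamma$ be an invariant graph on $I$ with
$P(\Gamma)^H\neq\emptyset$.
\begin{enumerate}
\item If $\pi$ is an admissible partition of $I$, then
$P(\Gamma\cup\Gamma_\pi)^H\neq\emptyset$.
\item If $|I|\geq2$ and $\Gamma$ is connected, then $I$ has an
admissible partition with at least two blocks.
\end{enumerate}
\end{lem}
\begin{pf}
Let $u$ be a vertex of $P(\Gamma)^H$. For (i), choose a vertex $p$ of
$P(\pi)^H$ and replace $u_i$ by $p_bu_i$, where $i\in b\in\pi$. The
result is fixed, and lies in $P(\Gamma\cup\Gamma_\pi)$ by
(\ref{perp}). For (ii), $H$ acts on the category of factorizations of
$u$ and fixes its unique terminal object $(\beta,p,w)$. So $\beta$ is
admissible.
\end{pf}

\begin{thm}\label{separation}
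For every invariant graph $\Gamma$ on $I$, the simplicial set
$P(\Gamma)^H$ is empty or contractible.
\end{thm}
\begin{pf}
We use induction on $|I|$, for all subgroups $H$ at once. For
$|I|\leq1$ we have a point or $P(1)^H$. If $\Gamma$ is disconnected,
then $P(\Gamma)^H$ is the product of the spaces $P(\Gamma|_c)^{H_c}$,
where $c$ runs through one component in each orbit of components. The
induction hypothesis applies to these.

Suppose then that $|I|\geq2$, that $\Gamma$ is connected, and that
$P(\Gamma)^H\neq\emptyset$. In each simplicial degree, form the
disjoint union over $u\in P(\Gamma)$ of the categories of
factorizations of $u$. This gives a simplicial object $\cD$ in
categories, with an action of $H$. We compute the diagonal of the
bisimplicial set $(N\cD)^H$ in two ways.

First fix the simplicial degree of $P$. The fiber of
$(N\cD)^H\to P(\Gamma)^H$ over $u$ is the nerve of the category of
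fixed factorizations of $u$ and fixed morphisms. The terminal object
of Lemma \ref{terminal} is fixed, and so is the unique morphism to it
from any fixed object. Hence the fiber is contractible, and the
diagonal is weakly equivalent to $P(\Gamma)^H$.

Next fix the degree $n$ of the nerve. By (\ref{perp}), a triple
$(\beta,p,w)$ is a factorization of an element of $P(\Gamma)$ if and
only if $w|_b\in P(\Gamma|_b)$ for all $b\in\beta$. A chain of
morphisms is determined by its families $c$, the last $p$, and the
first $w$, all of which may be chosen freely. Therefore
$$N_n\cD=\coprod_{\beta_0\leq\dots\leq\beta_n}P(\beta_n)\times
\prod_{k=1}^n\prod_{b\in\beta_k}P(\beta_{k-1}|b)\times
\prod_{b\in\beta_0}P(\Gamma|_b).$$
Here the $\beta_k$ have at least two blocks and are ordered by
refinement. Only chains of invariant partitions contribute fixed
points. For such a chain, the fixed points form a finite product of
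spaces
$$P(\beta_n)^H,\qquad P(\beta_{k-1}|b)^{H_b},\qquad
P(\Gamma|_b)^{H_b}.$$
Those of the third kind are nonempty by restriction from
$P(\Gamma)^H$. They are contractible by induction, since $|b|<|I|$. If
all the $\beta_k$ are admissible, the other factors are nonempty by
Lemma \ref{closure}, and hence contractible. Conversely, if the
product is nonempty, then composition produces a fixed point in each
$P(\beta_k)$.

Thus the diagonal is also weakly equivalent to the nerve of the poset
$\cE$ of admissible partitions with at least two blocks. This poset is
nonempty by Lemma \ref{realizable}(ii), so it has a least element by
Lemma \ref{closure}. Its nerve is therefore contractible.
\end{pf}

We will glue separation spaces by means of the following form of the
nerve lemma.

\begin{lem}\label{cover}
Let $Y$ be a simplicial set and $\cA$ a poset. For $a\in\cA$ let
$Y(a)\subseteq Y$ be a contractible simplicial subset, with
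$Y(a')\subseteq Y(a)$ whenever $a\leq a'$. Suppose that for each
simplex $y$ the set $\{a\mid y\in Y(a)\}$ has a greatest element. Then
$Y$ is weakly equivalent to $N\cA$.
\end{lem}
\begin{pf}
Consider the bisimplicial set
$[n]\mapsto\coprod_{a_0\leq\dots\leq a_n}Y(a_n)$. Its projection to
$N\cA$ is a weak equivalence for each $n$. The fiber of its projection
to $Y$ over a simplex is the nerve of a poset with a greatest element.
\end{pf}

\section{Tensor Products of Cofibrant $N_\infty$-Operads}
\label{sec:cofibrant}

By Theorem \ref{arrangements}, a tensor product of degreewise free
reduced operads is a union of products of separation spaces. It
remains to understand the poset which indexes this union. We first
name the sets which generate the resulting indexing system.

\begin{defn}
Let $(P_j)_{j\in J}$ be an equivariant family and $H\leq G$. Let
$S\to J$ be a map of finite $H$-sets such that each fiber $S_j$ is an
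admissible $H_j$-set for $P_j$. The $H$-set $\prod_{j\in J}S_j$ of its
sections is called a {\it grid}.
\end{defn}

\begin{thm}\label{main}
Let $J$ be a nonempty finite $G$-set. Let $(P_j)_{j\in J}$ be an
equivariant family in which $P_j$ is a cofibrant $N_\infty$-operad for
the group $G_j$. Then $R=\bigotimes_{j\in J}P_j$ is an
$N_\infty$-operad for $G$, and $\Adm(R)$ is the smallest indexing
system containing the grids.
\end{thm}
\begin{pf}
There is nothing to prove if $|J|=1$. Otherwise apply Proposition
\ref{models} to one $j$ in each orbit. By Lemma \ref{tensorfacts}, we
may then assume that the $P_j$ are simplicial and degreewise free
reduced. By Theorem \ref{arrangements} and Remark \ref{natural}, the
symmetric groups act freely on $R$, and $R(I)$ is the simplicial set
of allowable arrangements in $\prod_jP_j(1)^I$.

Fix $H\leq G$ and a finite $H$-set $I$. Call a family
$\Gamma=(\Gamma_j)$ of graphs on $I$ {\it invariant} if
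$h\Gamma_j=\Gamma_{hj}$ for all $h\in H$. For such a family put
$$Y(\Gamma)=\Big(\prod_{j\in J}P_j(\Gamma_j)\Big)^H\cong
\prod_{[j]\in J/H}P_j(\Gamma_j)^{H_j}.$$
This is empty or contractible by Theorem \ref{separation}. Let
$\cA(I,H)$ be the set of invariant allowable families with
$Y(\Gamma)\neq\emptyset$, ordered by inclusion. Adding edges preserves
allowability, so $Y(\Gamma)\subseteq R(I)^H$ for these families. For a
simplex $u$ of $R(I)^H$, the family $\Gamma(u)$ is the greatest
$\Gamma\in\cA(I,H)$ with $u\in Y(\Gamma)$. Lemma \ref{cover} gives
\begin{equation}\label{poset}
R(I)^H\simeq N\cA(I,H).
\end{equation}

We show by induction on $|I|$ that this nerve is empty or
contractible. For $|I|\leq1$ the poset has one element. Assume that
$|I|\geq2$ and $\cA(I,H)\neq\emptyset$. Let $\pi_j$ be the finest
partition of the $H_j$-set $I$ which is admissible for $P_j$. Then
$h\pi_j=\pi_{hj}$. So the family $\Pi=(\Gamma_{\pi_j})_j$ is
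invariant, as is the common refinement $\sigma$ of the $\pi_j$. An
allowable family on $I$ has a connected member. By Lemma
\ref{realizable}(ii), some $\pi_j$ therefore has at least two blocks,
and so does $\sigma$. By Lemma \ref{realizable}(i), the rule
$\Gamma\mapsto\Gamma\cup\Pi$ maps $\cA(I,H)$ to itself.

Choose one block $b$ in each orbit of $\sigma$. Restriction of graphs
is an order preserving map
$$r\co\cA(I,H)\longrightarrow\prod_{[b]\in\sigma/H}\cA(b,H_b).$$
We define an order preserving map $\ell$ in the other direction. Given
families $\Gamma^b\in\cA(b,H_b)$, let $\Gamma'$ be the union of their
translates under $H$, and put $\ell((\Gamma^b)_b)=\Gamma'\cup\Pi$.
Fixed arrangements on the chosen blocks extend by translation to a
fixed arrangement on $I$, so $Y(\Gamma')\neq\emptyset$. Then
$Y(\Gamma'\cup\Pi)\neq\emptyset$ by Lemma \ref{realizable}(i). To see
that $\Gamma'\cup\Pi$ is allowable, take a subset of $I$ with at least
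two elements. If it lies in a block of $\sigma$, it is split by a
member of $\Gamma'$. If not, it meets two blocks of some $\pi_j$ and
is split by $\Gamma_{\pi_j}$.

No member of $\Pi$ has an edge inside a block of $\sigma$, so $r\ell$
is the identity. Moreover,
$$\ell r(\Gamma)\ \subseteq\ \Gamma\cup\Pi\ \supseteq\ \Gamma.$$
Hence $r$ induces a homotopy equivalence of nerves. Each $\cA(b,H_b)$
is nonempty and $|b|<|I|$, so the target has contractible nerve by
induction. By (\ref{poset}), $R$ is a weak $N_\infty$-operad.

Now consider a grid $\prod_jS_j$. Choose an $H$-equivariant family of
vertices $p^j\in P_j(S_j)$. The arrangement indexed by the grid with
$u_{j,s}=p^j_{s_j}$ is fixed. It is allowable, because a subset with
at least two elements is split by any coordinate which is not constant
on it. So grids are admissible. A set $B$ with trivial action embeds
diagonally in the grid $\prod_jB$. Thus $R$ is an $N_\infty$-operad,
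and $\Adm(R)$ is an indexing system containing the grids.

Conversely, let $I$ be admissible with $|I|\geq2$. The $H$-set
$\sigma$ above embeds in the grid $\prod_j\pi_j$. The fibers of
$I\to\sigma$ are admissible and smaller than $I$. By induction on
$|I|$, the set $I$ belongs to every indexing system which contains the
grids.
\end{pf}

\begin{cor}[Conjecture 6.27 of \cite{BH}]\label{BHconjecture}
If $P_1,\dots,P_r$ are cofibrant $N_\infty$-operads for $G$, then
$P_1\otimes\dots\otimes P_r$ is an $N_\infty$-operad, and
$$\Adm(P_1\otimes\dots\otimes P_r)=\Adm(P_1)\vee\dots\vee\Adm(P_r).$$
\end{cor}
\begin{pf}
Let $G$ act trivially on $J=\{1,\dots,r\}$. The grids are the products
$S_1\times\dots\times S_r$ with $S_j\in\Adm(P_j)$, and these lie in
the join. Taking all but one factor to be a point shows that the grids
include each $\Adm(P_j)$.
\end{pf}

\begin{examp}
Let $P$ be a nonequivariant cofibrant $E_\infty$-operad, and let $G$
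permute the factors of $\bigotimes_{g\in G}P$ by translation. For any
finite $H$-set $I$, the projection $G\times I\to G$ defines a grid,
since the stabilizers in $G$ are trivial. The constant sections form a
copy of $I$ in this grid. Hence $\bigotimes_{g\in G}P$ is an
$N_\infty$-operad for which every finite $H$-set is admissible.
\end{examp}

\begin{rmk}
Until its last two paragraphs, the proof of Theorem \ref{main} uses
only that the $P_j$ are cofibrant weak $N_\infty$-operads. So indexed
tensor products of such operads are weak $N_\infty$-operads.
\end{rmk}

\section{Tensor Products with One Cofibrant Factor}
\label{sec:onesided}

The $N_\infty$-operads met in practice, such as the linear isometries
and Steiner operads, are reduced but are not given as cell complexes.
We therefore ask whether Corollary \ref{BHconjecture} survives when
only one factor is cofibrant. The answer depends on the following
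condition, for which we use the name found in \cite{DHK}.

\begin{defn}
An $N_\infty$-operad is {\it disklike} if for each of its transfers
$K\to L$ it has a transfer $K'\to G$ with $K=K'\cap L$.
\end{defn}

\begin{examp}
An $N_\infty$-operad with all transfers is disklike, and so is one
with only identity transfers. The little disks operad of a
$G$-universe $U$ admits $L/K$ exactly when $L/K$ embeds in $U$
\cite{BH}, that is, when $K=G_v\cap L$ for some $v\in U$. It is
therefore disklike.
\end{examp}

\subsection{The Disklike Case}

The point of the condition is that it provides a largest graph among
those of fixed arrangements.

\begin{lem}\label{largest}
Let $P$ be a disklike simplicial $N_\infty$-operad which is degreewise
free reduced. Let $\pi$ be the finest admissible partition of a
nonempty finite $H$-set $I$. For an invariant graph $\Gamma$ on $I$,
the space $P(\Gamma)^H$ is contractible if
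$\Gamma\subseteq\Gamma_\pi$, and empty otherwise.
\end{lem}
\begin{pf}
Lemma \ref{realizable}(i), applied to the graph without edges, shows
that $P(\Gamma_\pi)^H\neq\emptyset$. The first claim now follows from
Theorem \ref{separation}.

Suppose that $P(\Gamma)^H\neq\emptyset$ and that $\Gamma$ has an edge
inside a block $b$ of $\pi$. The partition of $I$ into orbits is
admissible. So $b$ lies in an orbit, and $H_b$ acts transitively on
$b$. Let $c$ be the component of $\Gamma|_b$ containing the edge. Its
stabilizer $L\leq H_b$ acts transitively on $c$. By Lemma
\ref{realizable}(ii), the $L$-set $c$ has an admissible partition with
at least two blocks. Fix $i\in c$, and let $K$ be the stabilizer in
$L$ of its block. Then $H_i\leq K<L$ and $K\to L$.

Choose $K'\to G$ with $K=K'\cap L$. Then $K'\cap H\to H$. The fibers
of the map $Hi\cong H/H_i\to H/(K'\cap H)$, together with the
complement of $Hi$ if it is nonempty, form an admissible partition of
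$I$. Since $\pi$ refines it, $H_b\leq K'$. But then $K=K'\cap L=L$, a
contradiction.
\end{pf}

\begin{thm}\label{formula}
Let $P$ be a cofibrant disklike $N_\infty$-operad and $Q$ any reduced
$G$-operad. Let $I$ be a nonempty finite $H$-set and $\pi$ its finest
$P$-admissible partition. Then composition with a point of $P(\pi)^H$
is a homotopy equivalence
$$\Big(\prod_{b\in\pi}Q(b)\Big)^H\longrightarrow(P\otimes Q)(I)^H.$$
\end{thm}
\begin{pf}
The choice of point does not affect the homotopy class of the map. By
Proposition \ref{models} and Lemma \ref{tensorfacts}, we may replace
$P$ by the realization of a degreewise free reduced simplicial
$N_\infty$-operad. We write $P$ for this simplicial operad.

Theorem \ref{wordproblem} of the Appendix provides spaces $Q[\Gamma]$,
functorial for inclusions of graphs on $I$, and natural homeomorphisms
$$(P_m\otimes Q)(I)\cong\coprod_{u\in P_m(1)^I}Q[\Gamma(u)].$$
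Realization commutes with fixed points of finite groups. So the space
to be computed is the realization of the simplicial space
$$Z_m=\coprod_{u\in(P_m(1)^I)^H}Q[\Gamma(u)]^H.$$
By Lemma \ref{largest}, each graph $\Gamma(u)$ occurring here is an
invariant subgraph of $\Gamma_\pi$. List these subgraphs as
$\Gamma^1=\Gamma_\pi,\Gamma^2,\dots,\Gamma^N$, so that the number of
edges never increases. Let $Z^k$ be the part of $Z$ on which
$\Gamma(u)$ is one of $\Gamma^1,\dots,\Gamma^k$. This is a simplicial
subspace, because simplicial operators can only add edges.

Put $Y^k=P(\Gamma^k)^H$, and let $\partial Y^k\subseteq Y^k$ consist
of the $u$ with $\Gamma(u)\neq\Gamma^k$. For $k\geq2$, inspection in
each degree shows that $Z^k$ is the pushout of
$$Z^{k-1}\longleftarrow\partial Y^k\times Q[\Gamma^k]^H
\longrightarrow Y^k\times Q[\Gamma^k]^H.$$
The simplicial set $Y^k$ is contractible by Lemma \ref{largest}. The
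simplicial set $\partial Y^k$ is covered by the $P(\Gamma)^H$ with
$\Gamma^k\subsetneq\Gamma\subseteq\Gamma_\pi$. These graphs form a
poset with a greatest element, so $\partial Y^k$ is contractible by
Lemma \ref{cover}. Hence $|\partial Y^k|$ is a strong deformation
retract of $|Y^k|$. It follows that $|Z^{k-1}|$ is a strong
deformation retract of $|Z^k|$.

Thus $|Z|$ deformation retracts onto
$|Z^1|=|P(\Gamma_\pi)^H|\times Q[\Gamma_\pi]^H$, and the first factor
is a contractible CW complex. By Corollary \ref{multipartite},
composition with a vertex of $P(\pi)^H$ identifies
$(\prod_bQ(b))^H$ with the copy of $Q[\Gamma_\pi]^H$ over a vertex of
the first factor.
\end{pf}

\begin{examp}
For the trivial group, the theorem says that
$(P\otimes Q)(n)\simeq Q(1)^n$ for every cofibrant $E_\infty$-operad
$P$ and every reduced operad $Q$.
\end{examp}

\subsection{No Extension Beyond the Disklike Case}

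We next show that the join formula always fails for some $Q$ when $P$
is not disklike. The discrete operad $T$ in the proof is an instance
of the operads which Benini, Schenkel, and Woike \cite{BSW} attach to
a category with an orthogonality relation.

\begin{thm}\label{counter}
Let $P$ be an $N_\infty$-operad which is not disklike. There are a
reduced $N_\infty$-operad $Q$ and subgroups $K<H\leq G$ such that
$H/K$ is admissible for $P\otimes Q$ but does not belong to
$\Adm(P)\vee\Adm(Q)$.
\end{thm}
\begin{pf}
Choose a transfer $K\to L_0$ of $P$ which is not a restriction of a
transfer to $G$. The subgroups $K'$ with $K'\to G$ are closed under
intersection, so there is a smallest one $H$ containing $K$. Put
$L=H\cap L_0$. Then $K<L$ and $K\to L$. By the minimality of $H$, the
operad $P$ has no transfer $K'\to H$ with $K\leq K'<H$. In particular
$L<H$.

We construct $Q$. Call $gK,g'K\in G/K$ adjacent if $gH=g'H$ and
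$gL\neq g'L$. A set of pairwise adjacent cosets has at most $|H/L|$
elements. Let $W$ be the free monoid on the $G$-set $G/K$. Call two
words {\it orthogonal} if they have the forms $aye$ and $ay'e'$, where
$y$ and $y'$ are adjacent letters. This relation is symmetric,
irreflexive, and $G$-invariant, and it satisfies the analogue of
(\ref{perp}).

Let $T(I)$ be the set of pairs consisting of a family $f\in W^I$ and a
linear order on $I$, modulo the exchange of two consecutive elements
whose words are orthogonal. By (\ref{perp}), $T$ is a quotient
$G$-operad of the product of the operad $I\mapsto W^I$ with the
associative operad. It is reduced. The relative order of two elements
whose words are not orthogonal is well defined in $T(I)$.

If a permutation fixes an element of $T(I)$, then $f$ is constant on
each of its cycles. The permutation then preserves a linear order on
each cycle, so it is trivial. Thus the symmetric groups act freely.
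Linear orders with all words empty are $G$-fixed operations of every
arity. Let $Q(I)$ be the realization of the simplicial set
$[m]\mapsto T(I)^{m+1}$. The fixed points of a subgroup in $Q(I)$ are
contractible if it has a fixed point in $T(I)$, and empty otherwise.
So $Q$ is a reduced $N_\infty$-operad which contains $T$ and has the
same admissible sets.

We claim that $Q$ has no transfer $K'\to H$ with $K\leq K'<H$. Suppose
$(f,<)$ represents a fixed element of $T(H/K')$. The relation
``$i<k$, and $f_i,f_k$ are not orthogonal'' is then $H$-invariant. The
first element has no predecessor for this relation, and by
transitivity of the action no element has one. So the words $f_i$ are
pairwise orthogonal. They are translates of one another, and so have
equal length. At the first position where they do not all agree, their
letters form an $H$-orbit of pairwise adjacent cosets. The letter of
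$f_{K'}$ in this position is fixed by $K$. Its stabilizer in $G$ is
conjugate to $K$, hence equal to $K$. So the orbit has
$|H/K|>|H/L|$ elements, a contradiction.

Neither $P$ nor $Q$ can therefore supply the last nonidentity step of
a chain of transfers from $K$ to $H$. So $I=H/K$ is not in the join.

It remains to find a fixed point in $(P\otimes Q)(I)$. Let $\lambda$
be the partition of $I$ into the fibers of $H/K\to H/L$. Translating a
point of $P(L/K)^L$ gives an $H$-equivariant family of operations
$p^b\in P(b)$, $b\in\lambda$. For $i\in I\subseteq G/K$, let
$v_i\in T(1)$ be the word with the single letter $i$. Regard a linear
order $o$ on $\lambda$ as an element of $T(\lambda)$ with empty words,
and put
$$z(o)=o\big(p^b(v_i)_{i\in b}\big)_{b\in\lambda}\in(P\otimes Q)(I).$$
Then $h\cdot z(o)=z(ho)$. So it suffices to show that $z(o)$ does not
depend on $o$.

Choose a linear order on each block $b$. With the words $v_i$, it
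defines $w^b\in T(b)$. The operad $P\otimes Q$ is reduced by Lemma
\ref{tensorfacts}. In the interchange relation for $p^b$ and $w^b$,
insert $0$ in all inputs off the diagonal of $b\times b$. This gives
$p^b(v_i)_{i\in b}=w^b(p^b_i)_{i\in b}$. Hence $z(o)$ is obtained by
substituting the unary operations $p^b_i$ in
$o(w^b)_{b\in\lambda}\in T(I)$. This last element does not depend on
$o$, because $v_i$ and $v_k$ are orthogonal whenever $i$ and $k$ lie
in different blocks.
\end{pf}

The two subsections together give the following characterization.

\begin{thm}\label{characterization}
For a cofibrant $N_\infty$-operad $P$, the following are equivalent.
\begin{enumerate}
\item $P$ is disklike.
\item For every reduced $N_\infty$-operad $Q$, the operad $P\otimes Q$
is an $N_\infty$-operad with indexing system $\Adm(P)\vee\Adm(Q)$.
\item The functor $P\otimes-$ preserves weak equivalences between
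reduced $G$-operads.
\end{enumerate}
\end{thm}
\begin{pf}
Assume (i). Then (iii) follows from Theorem \ref{formula}, whose map
is natural in $Q$. For (ii), the same theorem shows that
$(P\otimes Q)(I)^H$ is empty or contractible. If it is nonempty, the
blocks of $\pi$ are admissible for $Q$, so $I$ lies in the join.
Conversely, $P$ and $Q$ map to $P\otimes Q$, so $\Adm(P\otimes Q)$
contains the join by Lemma \ref{closure}.

To check freeness, let $\Lambda$ be a nontrivial group of permutations
of $I$. Forget the action of $G$ and let $\Lambda$ act trivially on
$P$ and $Q$. Then $P$ is a cofibrant $N_\infty$-operad for $\Lambda$
with only identity transfers. Theorem \ref{formula} for the group
$\Lambda$ gives $(P\otimes Q)(I)^\Lambda\simeq\prod_bQ(b)^\Lambda$,
where $b$ runs through the orbits of $\Lambda$. Some orbit is not a
point, and its factor is empty because the symmetric groups act freely
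on $Q$. This proves (ii).

If (i) fails, take $Q$, $K$, and $H$ from Theorem \ref{counter}. Then
(ii) fails. Choose a weak equivalence $Q'\to Q$ from a reduced cell
complex. Then $Q'$ is a cofibrant $N_\infty$-operad with the same
indexing system as $Q$. By Corollary \ref{BHconjecture}, $H/K$ is not
admissible for $P\otimes Q'$. So $P\otimes Q'\to P\otimes Q$ is not a
weak equivalence, and (iii) fails.
\end{pf}

\section{Appendix: Free Operads, Tensor Products, and Constants}
\label{sec:appendix}

Two statements were used above without proof. The first describes the
tensor product of a free reduced operad with an arbitrary reduced
operad, and was needed in Theorem \ref{formula}. The second concerns
the collapse of constants, and was needed in Proposition \ref{models}.
Their proofs do not depend on those two results.

\subsection{Tensoring with a Free Reduced Operad}

Let $Q$ be a reduced topological operad and $\Gamma$ a graph on a
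finite set $I$. We adjoin to $Q$ a commutative sum which is defined
only on separated sets of variables.

\begin{defn}
{\it $\Gamma$-terms} and their {\it supports} are defined inductively.
Each $i\in I$ is a term with support $\{i\}$. If $q\in Q(n)$, $n\geq0$,
and $t_1,\dots,t_n$ are terms with disjoint supports, then
$q(t_1,\dots,t_n)$ is a term. If the supports of $t$ and $t'$ are
separated in $\Gamma$, then $t+t'$ is a term. In both cases the
support is the union of the supports of the arguments.

The terms with support $I$ form a disjoint union of finite products of
spaces $Q(n)$, with one summand for each shape of term. Let
$Q[\Gamma]$ be its quotient by the following relations, which may be
applied to any subterm.
\begin{enumerate}
\item The unit, associativity, and equivariance axioms of a
$Q$-algebra.
\item Associativity and commutativity of $+$, and $t+0=t$.
\item
$q(t_1,\dots,t_n)+q(t'_1,\dots,t'_n)=q(t_1+t'_1,\dots,t_n+t'_n)$,
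whenever the left side is a term.
\end{enumerate}
\end{defn}

The quotient is a coequalizer in our category of spaces, so it is
preserved by finite products. The space $Q[\Gamma]$ is functorial in
$Q$, in isomorphisms of graphs, and in inclusions of graphs on $I$.
Every term with empty support is equivalent to $0$. For
$B\subseteq I$, let $t|_B$ be the $\Gamma|_B$-term obtained by
replacing the variables outside $B$ by $0$. This operation takes each
instance of a relation to an instance of the same relation.

\begin{lem}\label{anycutterms}
If $I$ is the disjoint union of pairwise separated subsets
$B_1,\dots,B_m$, then every $\Gamma$-term $t$ is equivalent to
$t|_{B_1}+\dots+t|_{B_m}$.
\end{lem}
\begin{pf}
We use induction on $t$. For a variable, use (ii). For a sum $t+t'$,
the supports of the $2m$ terms $t|_{B_s}$ and $t'|_{B_s}$ are pairwise
separated, so they can be regrouped by (ii). For $q(t_1,\dots,t_n)$,
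apply the induction hypothesis to the arguments, and then apply (iii)
$m-1$ times.
\end{pf}

Now let $P$ be a discrete free reduced operad with $M=P(1)$, and put
$$S(I)=\coprod_{u\in M^I}Q[\Gamma(u)].$$
This is a reduced operad: we multiply words as in Section
\ref{sec:free} and substitute terms for variables. By (\ref{perp}),
substitution takes terms to terms and respects the relations. There
are operad maps $P\to S$ and $Q\to S$, given on $P(I)$ and $Q(I)$ by
$$p\longmapsto\Big((p_i)_{i\in I},\ \sum_{i\in I}i\Big),\qquad
q\longmapsto\big((1)_{i\in I},\ q(i)_{i\in I}\big).$$
Their images interchange by (iii). They induce a map
$\alpha\co P\otimes Q\to S$, which is natural in $Q$ and, by Remark
\ref{natural}, in $P$.

\begin{thm}\label{wordproblem}
The map
$$\alpha\co(P\otimes Q)(I)\longrightarrow
\coprod_{u\in P(1)^I}Q[\Gamma(u)]$$
is a homeomorphism.
\end{thm}
\begin{pf}
For $u\in M^I$ and a $\Gamma(u)$-term $t$ with support $I$, we define
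$\varphi_u(t)\in(P\otimes Q)(I)$. The recursion is first on the total
length $|u|$ of the words, and then on $t$. For a subterm, $u$ is
understood to be restricted to its support. If $I=\emptyset$, put
$\varphi_u(t)=0$.

Suppose $u$ is cuttable, with generator $x$ of arity $m$. Let $I_s$ be
the set of $i$ such that $u_i$ begins with $(x,s)$. Let
$u^s\in M^{I_s}$ be obtained by deleting that letter. Then
$\Gamma(u^s)=\Gamma(u)|_{I_s}$, and we put
\begin{equation}\label{cutrule}
\varphi_u(t)=
x\big(\varphi_{u^1}(t|_{I_1}),\dots,\varphi_{u^m}(t|_{I_m})\big).
\end{equation}

Suppose $I\neq\emptyset$ and $u$ is not cuttable. If $t$ is a
variable, its word is empty, and we let $\varphi_u(t)$ be the
identity. If $t$ is a sum, then one summand has empty support by
(\ref{connected}). So we may complete the definition by the rules
\begin{equation}\label{otherrules}
\begin{aligned}
\varphi_u(q(t_1,\dots,t_n))&=q(\varphi_u(t_1),\dots,\varphi_u(t_n)),\\
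\varphi_u(t+t')=\varphi_u(t'+t)&=\varphi_u(t)
\quad\text{if $t'$ has empty support.}
\end{aligned}
\end{equation}

We claim that (\ref{otherrules}) holds for cuttable $u$ as well, by
induction on $|u|$. The second rule follows at once from
(\ref{cutrule}). For the first, note that (\ref{cutrule}) holds for
each $t_k$ with the same $x$, even if $t_k$ has empty support. By the
induction hypothesis and interchange,
\begin{align*}
\varphi_u(q(t_k)_k)&=x\big(q(\varphi_{u^s}(t_k|_{I_s}))_k\big)_s\\
&=q\big(x(\varphi_{u^s}(t_k|_{I_s}))_s\big)_k
=q(\varphi_u(t_k))_k.
\end{align*}

Next we show that $\varphi_u$ respects the relations. Let two terms
differ by one relation, applied to a subterm at depth $d$. We use
induction on $|u|$ and then on $d$, and may assume $I\neq\emptyset$.
If $u$ is cuttable, the restrictions to each $I_s$ differ by the same
relation, and we use (\ref{cutrule}). Let $u$ be not cuttable. If
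$d>0$, use (\ref{otherrules}) and apply the induction hypothesis to
the argument which contains the subterm. If $d=0$, relation (i) is
respected by the first rule of (\ref{otherrules}). In relation (ii),
only one summand has nonempty support, by (\ref{connected}). In
relation (iii), for the same reason, either all the $t_k$ or all the
$t'_k$ have empty support. In both cases (\ref{otherrules}) gives the
same value on the two sides.

For fixed $u$ and a fixed shape of term, $\varphi_u(t)$ is a fixed
composite of generators of $P$ and of the labels of $t$, possibly
repeated. It therefore depends continuously on the labels. We obtain a
continuous map $\varphi\co S(I)\to(P\otimes Q)(I)$.

The identity $\alpha\varphi_u(t)=(u,t)$ follows by induction along the
definition. In the cuttable case it amounts to the equivalence of $t$
with $\sum_st|_{I_s}$, which is Lemma \ref{anycutterms}. The other
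cases are immediate. Finally, $\varphi$ commutes with applying an
operation of $Q$, by (\ref{otherrules}). It commutes with applying a
generator $x$, by (\ref{cutrule}) and the fact that
$(t_1+\dots+t_m)|_{I_s}$ is equivalent to $t_s$ when each $t_k$ has
support $I_k$. Every element of $P\otimes Q$ is obtained from $0$ and
identities by these two processes. Hence $\varphi\alpha$ is the
identity.
\end{pf}

\begin{cor}\label{multipartite}
For a partition $\pi$ of $I$, the map
$$\prod_{b\in\pi}Q(b)\longrightarrow Q[\Gamma_\pi],\qquad
(q^b)_b\longmapsto\sum_{b\in\pi}q^b(i)_{i\in b},$$
is a homeomorphism. For $p\in P(\pi)$, it is the second component of
$(q^b)_b\mapsto\alpha(p(q^b)_b)$.
\end{cor}
\begin{pf}
If $P$ has no generators, then $P\otimes Q=Q$. So Theorem
\ref{wordproblem} identifies $Q(b)$ with $Q[\Gamma]$ for the graph
$\Gamma$ on $b$ without edges. By Lemma \ref{anycutterms}, the map
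$t\mapsto(t|_b)_b$ is then inverse to the given one. The last
statement holds by the definition of $\alpha$.
\end{pf}

\subsection{Collapsing the Constants}

\begin{prop}\label{reduction}
Let $P$ be a simplicial $G$-operad which is a cell complex. If
$P(\emptyset)^H$ is contractible for all $H\leq G$, then $P\to\bar P$
is a weak equivalence.
\end{prop}
\begin{pf}
Only positive arities need attention. Put $A=P(\emptyset)$, and write
$P$ as the colimit of a continuous chain $P^\gamma$ in which one cell
is attached at each step. Let $E^\gamma\subseteq P$ be the suboperad
of those operations of positive arity which arise from operations of
$P^\gamma$ by inserting elements of $A$ in some inputs. Let
$\bar E^\gamma$ be the part of the reduction of $P^\gamma$ in positive
arities. It suffices to show that each map $E^\gamma\to\bar E^\gamma$
is a weak equivalence. This is clear at the initial stage. Limit
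stages follow because filtered colimits preserve weak equivalences and
commute with fixed points of finite groups.

Let $P^{\gamma+1}$ be obtained by attaching a cell along
$C=O\times\partial\Delta^k\subseteq D=O\times\Delta^k$, in arity $n$.
For a simplicial $G$-set $B$, define a collection by
$$D_B(r)=D\times_{\Sigma_{n-r}}B^{n-r}\qquad(1\leq r\leq n),$$
and let it be empty in other arities. Define $C_B$ in the same way. In
each simplicial degree $P$ is free, so its operations are trees.
Regard the maximal subtrees without inputs as elements of $A$. This
writes each operation of positive arity uniquely as a tree whose
vertices are generators with constants inserted in a proper subset of
their inputs. The same holds for $\bar P$, with a point in place of
$A$. Consequently we have pushouts of operads
$$E^{\gamma+1}=E^\gamma\amalg_{F(C_A)}F(D_A),\qquad
\bar E^{\gamma+1}=\bar E^\gamma\amalg_{F(C_*)}F(D_*).$$

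The maps $C_B\to D_B$ are inclusions of collections on which the
symmetric groups act freely. So $F(C_B)\to F(D_B)$ is a cofibration
between cofibrant objects in the model category of Theorem
\ref{model}. In particular $E^\gamma$ and $\bar E^\gamma$ are
cofibrant in it.

The projection $O\times_{\Sigma_{n-r}}A^{n-r}\to O/\Sigma_{n-r}$ has
discrete target and fibers $A^{n-r}$. A graph subgroup which fixes a
point of the target acts on its fiber through $G$ and by permuting the
factors. The fixed points of the fiber form a finite product of spaces
$A^H$, which is contractible. So $C_A\to C_*$ and $D_A\to D_*$ are
weak equivalences of cofibrant collections, and the left Quillen
functor $F$ takes them to weak equivalences. By the gluing lemma
(Lemma 5.2.6 of \cite{Hovey}) and the induction hypothesis,
$E^{\gamma+1}\to\bar E^{\gamma+1}$ is a weak equivalence.
\end{pf}

\end{document}
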